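\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Large real cubical tensors have at most two typical subranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for all sufficiently large $n$, every typical subrank of real $n\times n\times n$ tensors is either the generic complex subrank $\lfloor\sqrt{3n-2}\rfloor$ or one less. For a set of $n$ of positive density, the generic subrank is the only typical one. Informally, {\em a general real bilinear map performs at most one scalar multiplication fewer than its complexification}. The proof shows that every real trilinear form vanishes on a product of three subspaces as large as a parameter count allows, up to parity. For this we estimate an Euler number on a product of three real Grassmannians by steepest descent in a growing number of variables. Finally, we show that octonion multiplication has real subrank $3$, as conjectured by Biaggi--Draisma--Eggleston.
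\end{abstract}

\maketitle

\section{Introduction}

A general $n\times n$ matrix has rank $n$, whether its entries are real or complex. For order-three tensors the ground field matters. This is in particular so for Strassen's subrank \cite{Str87}, which counts the independent scalar multiplications that one evaluation of a bilinear map can perform. We regard a tensor in $\RR^n\otimes\RR^n\otimes\RR^n$ as a trilinear form on $\RR^n\times\RR^n\times\RR^n$.

\begin{definition}
The \emph{subrank} $Q(T)$ of a real tensor $T$ is the largest $r$ for which there are real vectors $x_i,y_i,z_i$, $1\le i\le r$, such that $T(x_i,y_j,z_k)$ is $1$ for $i=j=k$ and $0$ otherwise. An integer is a \emph{typical subrank} if $Q$ takes that value throughout some nonempty Euclidean open set.
\end{definition}

Over $\CC$, Derksen--Makam--Zuiddam \cite{DMZ24} and Pielasa--\v{S}afr\'anek--Shatsila \cite{PSS25} showed that a general $n\times n\times n$ tensor has subrank
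\[
g=g(n):=\lfloor\sqrt{3n-2}\rfloor .
\]
The real case was taken up by Biaggi--Draisma--Eggleston \cite{BDE25}. They proved that the typical subranks form an interval with upper end $g$, and that this interval is $\{1,2\}$, $\{2\}$, $\{2,3\}$ for $n=2,3,4$, respectively. Their work leaves the following question.
\begin{quote}
{\em How far below the generic subrank can a typical subrank be?}
\end{quote}
Comparisons valid for all tensors give little here. The inequality between real and complex subrank in \cite{BDE25} gives the lower bound $\lfloor\sqrt g\rfloor$, and the inequality between subrank and geometric rank of Chen--Ye \cite{CY25} gives about $\sqrt{n/2}$. One does better by noting that $n$ general matrices of size $r\times r$ span all such matrices if $r^2\le n$; by \cite[Lemma~2.1]{BDE25}, this gives $\lfloor\sqrt n\rfloor$. These bounds leave on the order of $\sqrt n$ candidates. Our main result leaves two.

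\begin{thm}\label{thm:main}
There are constants $n_0$ and $K$ such that the following holds for real $n\times n\times n$ tensors with $n\ge n_0$.
\begin{enumerate}
\item Every typical subrank equals $g$ or $g-1$.
\item If $g$ is even and $3n\ge g^2+\frac53g+K$, then $g$ is the only typical subrank.
\end{enumerate}
\end{thm}

The integers $n$ in (2) have density $1/12$. We have not computed $n_0$, and we do not know whether $g-1$ is typical for infinitely many $n$.

\bigskip

In Section~\ref{sec:blocks} we reduce Theorem~\ref{thm:main} to the existence of large subspaces on which a tensor vanishes.

\begin{definition}
A \emph{zero block} of $T$ of size $r_1\times r_2\times r_3$ is a triple of real subspaces $U,V,W$ of dimensions $r_1,r_2,r_3$ with $T(U,V,W)=0$.
\end{definition}

A zero block of size $r\times r\times r$ is a solution to $r^3$ equations in $3r(n-r)$ parameters. A dimension count therefore shows that a general tensor has none, even over $\CC$, if $n<r+r^2/3$. For large $r$ divisible by $6$, this is the only obstruction over $\RR$.

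\begin{thm}\label{thm:blocks}
Let $r$ be even and sufficiently large. If $n\ge r+4\lceil r^2/12\rceil$, then every real $n\times n\times n$ tensor has a zero block of size $r\times r\times r$. If $6$ divides $r$ and $n=r+r^2/3$, then a general real tensor has at least $108^{\,r^3/24-O(r^2\log r)}$ such blocks.
\end{thm}

Characteristic classes were used to find real linear spaces on hypersurfaces and complete intersections by Debarre--Manivel \cite{DM00}, Okonek--Teleman \cite{OT14} and Finashin--Kharlamov \cite{FK13,FK15}. From \cite{FK15} we take the idea of writing an Euler number as an integral over a torus. The asymptotics there concern an integral in two variables. Ours has about $3r/2$ variables, and its integrand oscillates and exceeds the value of the integral by a factor exponential in $r^3$.

The main new ingredient, in Section~\ref{sec:inequality}, is a contour whose radii depend on the empirical distributions of the variables, and on which the leading part of the integrand is largest exactly at real saddle points. In Section~\ref{sec:euler} we show that the contributions of these points do not cancel. Steepest descent in a growing number of variables has been developed for complex one-matrix models by Guionnet--Kozlowski--Little \cite{GKL24}; our integrand has a three-body interaction, and we give a separate argument.

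\bigskip

Section~\ref{sec:octonions} is independent of the others. It was shown in \cite{BDE25} that complex and quaternion multiplication have real subranks $1$ and $2$, and that octonion multiplication has subrank at most $4$. The value $3$ was conjectured there.

\begin{thm}\label{thm:octonions}
The $8\times8\times8$ tensor of octonion multiplication has real subrank $3$.
\end{thm}

\section{Zero blocks and typical subranks}\label{sec:blocks}

We first show that a zero block slightly smaller than $r\times r\times r$ can be perturbed into a unit tensor of size $r$.

\begin{lem}\label{lem:perturb}
Let $r\ge3$ and $n\ge2r$. If $T\in\RR^n\otimes\RR^n\otimes\RR^n$ has a zero block of size $(r-2)\times r\times r$ or $(r-1)\times(r-1)\times r$, then $T$ is a limit of real tensors of subrank at least $r$.
\end{lem}

\begin{proof}
It suffices to find three $r$-dimensional subspaces on which $T$ is a limit of sums of $r$ real rank-one tensors. Indeed, a general such sum has subrank $r$, and a small perturbation of a restriction of $T$ extends to a small perturbation of $T$. Let $(U,V,W)$ be the zero block.

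In the first case, fix $0\ne y\in V$. The space $\{x\mid T(x,y,W)=0\}$ contains $U$ and has dimension at least $n-r\ge r$. Choose an $r$-dimensional $U'\supset U$ in it. On $U'\times V\times W$, the form $T$ factors through $U'/U\times V/\langle y\rangle\times W$. This has format $2\times(r-1)\times r$, whose only typical rank is $r$ \cite{tBK99}.

In the second case, fix $0\ne z\in W$, and choose $x\notin U$ and $y\notin V$ with $T(x,V,z)=T(U,y,z)=0$. Let $\alpha_0,\beta_0$ be linear forms on $U+\langle x\rangle$ and $V+\langle y\rangle$ with kernels $U$ and $V$. Let $\gamma_1,\dots,\gamma_{r-1}$ be a basis of the linear forms on $W$ that vanish at $z$. For suitable linear forms $\gamma_0,\alpha_i,\beta_i$, the restriction of $T$ is
\[
\alpha_0\beta_0\gamma_0+\sum_{i=1}^{r-1}(\alpha_0\beta_i+\alpha_i\beta_0)\gamma_i
=\lim_{t\to0}\Big[\alpha_0\beta_0\Big(\gamma_0-\frac1t\sum_{i=1}^{r-1}\gamma_i\Big)+\frac1t\sum_{i=1}^{r-1}(\alpha_0+t\alpha_i)(\beta_0+t\beta_i)\gamma_i\Big].\qedhere
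\]
\end{proof}

Next we translate the existence of zero blocks into algebra. Take variables $A_i$, $B_j$, $C_k$ with $i\le s_1$, $j\le s_2$, $k\le s_3$, and set
\[
H(A,B,C):=A^2+B^2+C^2-2AB-2BC-2CA,\qquad P:=\prod_{i,j,k}H(A_i,B_j,C_k).
\]
Let $d=(d_1,d_2,d_3)$ be a triple of positive integers, and let $f$ be homogeneous of degree $s_1d_1+s_2d_2+s_3d_3$ and symmetric in each of the three sets of variables. Expand $f$ in products of three Schur polynomials, and write $[f]_d$ for the coefficient of the product of rectangular Schur polynomials
\[
\mathfrak m_d:=\prod_iA_i^{d_1}\prod_jB_j^{d_2}\prod_kC_k^{d_3}.
\]

\begin{lem}\label{lem:euler}
Set $n_i:=2s_i+2d_i$.
\begin{enumerate}
\item If $[PG]_d\ne0$ for some rational polynomial $G$ that is symmetric in each set of variables, then every real $n_1\times n_2\times n_3$ tensor has a zero block of size $2s_1\times2s_2\times2s_3$.
\item If $[P\prod_{i,j}(A_i-B_j)]_d\ne0$, then every real $n_1\times n_2\times(n_3+1)$ tensor has a zero block of size $2s_1\times2s_2\times(2s_3+1)$.
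\end{enumerate}
\end{lem}

\begin{proof}
Consider the product of the Grassmannians of oriented $2s_i$-planes in $\RR^{n_i}$, with tautological bundles $U,V,W$. A tensor defines a section of $(U\otimes V\otimes W)^*$ whose zeros are zero blocks. By the splitting principle we may treat $U,V,W$ as sums of oriented plane bundles with Euler classes $a_i,b_j,c_k$. Put $A_i=a_i^2$, $B_j=b_j^2$, $C_k=c_k^2$. The tensor product of three plane bundles is a sum of four, with Euler classes $a\pm b\pm c$, and the product of these is $H(a^2,b^2,c^2)$. So the Euler class of $U\otimes V\otimes W$ is $\pm P$.

Symmetric polynomials in the $A_i$ are polynomials in the Pontryagin classes of $U$. In rational cohomology, the Schur polynomials with at most $d_1$ columns are linearly independent and the others vanish; see \cite{Bor53} and \cite[Section~3]{FK15}. The same holds for $V$ and $W$. Hence $[PG]_d\neq0$ implies that the Euler class is nonzero, so that every section has a zero.

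For (2), replace $W$ by $W\oplus\RR\subseteq\RR^{n_3}\oplus\RR$. This multiplies the Euler class by that of $U\otimes V$, which is $\pm\prod_{i,j}(A_i-B_j)$.
\end{proof}

The next theorem is proved in Sections~\ref{sec:inequality} and~\ref{sec:euler}.

\begin{thm}\label{thm:coefficient}
Fix $K_0$ and let $s$ be sufficiently large. Suppose that $|s_i-s|\le K_0$ and $|d_i-\frac23s^2|\le K_0s$ for $i=1,2,3$, that $\deg(PG)=\sum_is_id_i$, and that one of the following holds:
\begin{enumerate}
\item[(a)] $G=(\sum_iA_i^2)^l$ with $0\le l\le K_0s$, and $d_1,d_2,d_3$ are even;
\item[(b)] $G=\prod_{i,j}(A_i-B_j)$, $s_1=s_2=s_3=s$, all $|d_i-d_j|\le K_0$, and $d_3$ is even.
\end{enumerate}
Then $|[PG]_d|=108^{\,s^3/3+O(s^2\log s)}$. In particular, $[PG]_d\ne0$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
Write $r=2s$. Apply case (a) with $s_i=s$ and $d_i=2\lceil s^2/3\rceil$, and then Lemma~\ref{lem:euler}. If $6$ divides $r$, then $G=1$ and the Euler number is a nonzero integer multiple of $[P]_d$. The sections given by tensors span every fibre, so a general one is transverse to the zero section. Each zero block accounts for eight of its zeros.
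\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If all tensors have one of the zero blocks in Lemma~\ref{lem:perturb}, then the tensors of subrank at least $r$ are dense, and so every typical subrank is at least $r$. Recall also that no typical subrank exceeds $g$.

First let $r=2s$ be even. Take $(s_1,s_2,s_3)=(s-1,s,s)$, and let $d_1=d_2=d_3$ be the least even integer with $(3s-1)d_1\ge\deg P=2s^2(s-1)$. The difference of the two sides is $2l$ for an integer $l=O(s)$, and $d_1=\frac23s^2-\frac49s+O(1)$. By case (a) and Lemma~\ref{lem:euler}, every tensor has a zero block of size $(r-2)\times r\times r$ as soon as
\[
3n\ge3(2s+2d_1)=r^2+\tfrac53r+O(1).
\]
Taking $r=g$ proves (2). If $g$ is odd, then taking $r=g-1$ proves (1), since $3n\ge g^2+2=r^2+2r+3$.

It remains to prove (1) for $g=2s+2$. Set $N:=\lceil2(s+1)^2/3\rceil$. From $3n\ge4(s+1)^2+2$ we get $3\lfloor n/2\rfloor\ge2(s+1)^2$, so $2N\le n$. Choose $N_3\in\{N-1,N-2\}$ with the parity of $s$. Then choose integers $N_1,N_2$ that differ by at most one and satisfy $N_1+N_2+N_3=2(s+1)^2-2$. As $N_1+N_2\le2N$, the numbers $2N_1$, $2N_2$, $2N_3+1$ are at most $n$. The numbers $d_i:=N_i-s$ add up to $2s^2+s$ and satisfy (b). So every tensor has a zero block of size $(r-1)\times(r-1)\times r$ for $r=2s+1=g-1$.
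\end{proof}

\section{An inequality for three independent points on the circle}\label{sec:inequality}

Let $x,y,z$ be independent random variables on the unit circle in $\CC$, with means $u,v,w$. Set
\[
\kappa_1:=\Re(v\bar w),\quad\kappa_2:=\Re(w\bar u),\quad\kappa_3:=\Re(u\bar v),\qquad\kappa_i^-:=\max(-\kappa_i,0),\qquad\sigma:=\kappa_1^-+\kappa_2^-+\kappa_3^-.
\]
We define a probability vector $p$ and three radii $a,b,c\in[1,\sqrt2]$ by
\begin{equation}\label{eq:radii}
p_i:=\begin{cases}\kappa_i^-/\sigma&\text{if }\sigma\ge\frac14,\\ 4\kappa_i^-+\frac13(1-4\sigma)&\text{if }\sigma\le\frac14,\end{cases}
\qquad(a^2,b^2,c^2):=(1+p_1,1+p_2,1+p_3).
\end{equation}
The radii are Lipschitz functions of $(u,v,w)$, invariant under a common rotation. Put $e:=p_1p_2+p_2p_3+p_3p_1\le\frac13$ and
\[
\Lambda:=\EE\log|H(ax,by,cz)|-\tfrac23\log(abc)-\tfrac13\log108 .
\]

\begin{prop}\label{prop:global}
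We have $\Lambda\le-e^2/600$. If $\Lambda=0$, then after a common rotation and a cyclic permutation of $x,y,z$, the variable $x$ is uniform on $\{1,-1\}$, and $y=1$, $z=-1$ almost surely.
\end{prop}

\begin{proof}
In this proof, $\sum$ denotes the sum over the three simultaneous cyclic shifts of $(1,2,3)$, $(a,b,c)$, $(x,y,z)$ and $(u,v,w)$. Set $S:=\sum bc\,\Im(y\bar z)$. Expanding $|H|^2$, where $H=H(ax,by,cz)$, and using
\[
\Re(x^2\bar y^2)=1-2\Im(x\bar y)^2,\qquad\Re(x^2\bar y\bar z)=\Re(y\bar z)+2\Im(z\bar x)\Im(x\bar y),
\]
we find $|H|^2=F-4S^2$ with
\[
F=\sum a^4+6\sum a^2b^2-4\sum bc(b^2+c^2-a^2)\Re(y\bar z)=36+4e-8\sum(1-p_1)bc\,\Re(y\bar z).
\]
Let $N:=36(a^2b^2c^2/2)^{2/3}\le50$, so that $2\Lambda=\EE\log(|H|^2/N)$. We have $a^2b^2c^2=2+e+p_1p_2p_3$, and $(1+t)^{2/3}\ge1+\frac23t-\frac19t^2$ for $t\geq 0$. Together with $e^2=\sum p_1^2p_2^2+2p_1p_2p_3$, this gives
\[
N\ge36+12e-\sum p_1^2p_2^2 .
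\]
Since $ab,bc,ca\le\frac32$, it follows that $0\le|H|^2\le F\le60+4e\le\frac53N$. On $[0,\frac53]$, the function $t-1-\frac14(t-1)^2$ is at least $\log t$ and has slope at least $\frac23$. Therefore
\[
N\log(|H|^2/N)\le F-N-\frac{(F-N)^2}{4N}-\frac83S^2 .
\]
Taking expectations, we obtain $2N\Lambda\le-R$, where
\[
R:=8e-\sum p_1^2p_2^2+8\sum(1-p_1)bc\,\kappa_1+\tfrac83(\EE S)^2+W,\qquad W:=\frac{\Var F}{4N}+\frac83\Var S .
\]
So it suffices to show that $R\ge e^2/6$ and to determine when $R=0$.

We need two auxiliary bounds. The first is
\begin{equation}\label{eq:variance}
W\ge\tfrac89(1-|u|^2)(1-|v|^2)\qquad\text{if }p_3=0 .
\end{equation}
To see this, note that $\xi:=(x-u)\overline{(y-v)}$ is orthogonal to all functions of $(x,z)$ and to all functions of $(y,z)$. Modulo such functions, $F=-8ab\,\Re\xi$ and $S=ab\,\Im\xi$. As $N\le18a^2b^2$, we get $W\ge\frac89\EE|\xi|^2$, which is \eqref{eq:variance}. The second bound holds for all real $t$, because $a/b\in[1/\sqrt2,\sqrt2]$:
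\begin{equation}\label{eq:quadratic}
8(1-at)(1-bt)\ge-2(a-b)^2/(ab)\ge4-3\sqrt2>-\tfrac14 .
\end{equation}

If $\sigma\le\frac14$, then $\kappa_i\ge-p_i/4$, and so $R\ge8e-e^2-3\sum p_1(1-p_1)=2e-e^2\ge e$. From now on let $\sigma\ge\frac14$, so that $\kappa_i^-=\sigma p_i$.

\medskip
\emph{Case 1: exactly one $\kappa_i$ is negative}, say $\kappa_1$. Then $p=(1,0,0)$, $e=0$, and
\begin{equation}\label{eq:case1}
R=8\sqrt2(\kappa_2+\kappa_3)+\tfrac83(\EE S)^2+W\ge0 .
\end{equation}

\emph{Case 2: exactly two are negative}, say $\kappa_1,\kappa_2$. Then $p_3=0$, $c=1$ and $e=p_1p_2\le\frac14$. Rotate so that $w=-\omega$ with $0<\omega\le1$, and write $u=u'+\ii u''$, $v=v'+\ii v''$. With $\tau:=\sigma/\omega\geq\sigma$ we have $v'=\tau p_1$ and $u'=\tau p_2$. Set $L_1:=\omega+bv'$ and $L_2:=\omega+au'$. Then
\[
\EE S=aL_1u''-bL_2v'',\qquad\kappa_3=\tau^2e+u''v''\ge0,
\]
\[
R=8e\big(1-(a+b)\sigma\big)-e^2+8ab\,\kappa_3+\tfrac83(\EE S)^2+W .
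\]

Suppose that $\sigma\le\frac58$. We have $\kappa_3\ge\omega^2\kappa_3=\sigma^2e+\omega^2u''v''$, and if $u''v''<0$, then $(\EE S)^2\ge4ab\omega^2|u''v''|$. Hence
\[
R\ge8e(1-a\sigma)(1-b\sigma)-e^2\ge8e(1-\tfrac58a)(1-\tfrac58b)-e^2 .
\]
As $a^2+b^2=3$, the product $(1-\frac58a)(1-\frac58b)$ is an increasing function of $a+b\ge1+\sqrt2$. It is thus at least $\frac38(1-\frac58\sqrt2)>\frac1{24}$, and $R\ge e/12$.

Now suppose that $\sigma\ge\frac58$. Since $u',v'\in[0,1]$, each of $u'$, $v'$, $u'v'$ is at least $\tau-1$. So $3>L_i\ge\omega+\tau-1\ge2\sqrt\sigma-1>\frac12$. Moreover
\[
L_1L_2\ge\omega^2+\sigma+\max(0,\tau-1)\ge1 .
\]
This is clear for $\omega\ge\frac58$, and for $\omega\le\frac58$ it holds because $\omega^2+\frac5{8\omega}-\frac38$ decreases to $\frac{65}{64}$. With $X:=aL_1u''$ and $Y:=bL_2v''$, these bounds give
\[
8ab\,u''v''+\tfrac83(\EE S)^2=\frac{8XY}{L_1L_2}+\frac83(X-Y)^2\ge\min\Big(\frac4{L_1L_2},\frac43\Big)(X^2+Y^2)\ge\frac{u''^2+v''^2}3 .
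\]
By \eqref{eq:variance}, $3W\ge(1-u'^2)(1-v'^2)-u''^2-v''^2$. Using $\sigma\le\tau$, we conclude that
\[
R\ge8e(1-a\tau)(1-b\tau)-e^2+\tfrac13(1-u'^2)(1-v'^2).
\]
If $\tau\le1$, the last term is at least $\frac13(1-p_1^2)(1-p_2^2)\ge\frac23e$, and \eqref{eq:quadratic} gives $R\ge e/6$. If $\tau\ge1$, the first term is at least $8e(a-1)(b-1)\ge8(\sqrt2-1)^2e^2$, and $R\ge e^2/3$.

\medskip
\emph{Case 3: all three are negative.} Set $t_1:=\Im(v\bar w)$, and cyclically. Taking real parts in $v\bar w\cdot w\bar u=|w|^2v\bar u$ gives $t_1t_2=\sigma^2p_1p_2+|w|^2\sigma p_3$. As $abc\ge\sqrt2$,
\[
\tfrac83(\EE S)^2=\tfrac83\Big(\sum bc\,t_1\Big)^2\ge8\sum abc^2t_1t_2\ge8\sigma^2\sum abc^2p_1p_2+8\sqrt2\,\sigma\sum|w|^2p_3 .
\]
Say $p_1$ is the largest entry of $p$. Then $|v|,|w|\ge\sigma p_1$ and $e\le\frac32p_1(p_2+p_3)$, so the last term is at least $8\sqrt2\,\sigma^3p_1^2(p_2+p_3)\ge\frac52\sigma^3e$. Therefore
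\[
R\ge\sum p_1p_2\Big[8(1-ac\sigma)(1-bc\sigma)+\tfrac52\sigma^3-\tfrac14\Big].
\]
The first term in the bracket is at least $\frac12$ for $\sigma\le\frac12$, nonnegative for $\sigma\le\frac23$, and always greater than $-\frac14$ by \eqref{eq:quadratic}. So the bracket is at least $\frac1{16}$, and $R\ge e/16$.

\medskip
In all cases $R\ge e^2/6$. Finally, suppose that $\Lambda=0$. Then $e=0$, so we are in Case 1, and \eqref{eq:case1} gives $\kappa_2=\kappa_3=\EE S=W=0$. If $u\ne0$, then $v,w$ are perpendicular to $u$ and point in opposite directions, whence $\EE S=\sqrt2\,\Im(u(\bar v-\bar w))\ne0$. So $u=0$. Now \eqref{eq:variance} and its cyclic analogue give $|v|=|w|=1$, and $\EE S=0$ gives $w=-v$. Rotate so that $v=1$. Then $S=2\sqrt2\,\Im x$ vanishes almost surely, so $x=\pm1$.
\end{proof}

\section{The Euler class does not vanish}\label{sec:euler}

We now prove Theorem~\ref{thm:coefficient}. Constants depend only on $K_0$. The letter $\gamma$ denotes a small positive constant that may change from line to line, and $\tO$ hides powers of $\log s$. We set $M:=s_1+s_2+s_3$ and $\eta:=s^{-1/2}\log s$.

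\subsection{A first contour}

Define
\[
\Omega:=\frac{PG}{\mathfrak m_d}\prod_{i\ne i'}\Big(1-\frac{A_i}{A_{i'}}\Big)\prod_{j\ne j'}\Big(1-\frac{B_j}{B_{j'}}\Big)\prod_{k\ne k'}\Big(1-\frac{C_k}{C_{k'}}\Big),
\]
a Laurent polynomial that is homogeneous of degree zero. Integrals of $\Omega$ are taken against the invariant holomorphic $M$-form on $(\CC^*)^M$ that restricts to the angular volume form on the unit torus $\TT$. By the orthogonality of Schur polynomials (compare \cite[Section~2]{FK15}),
\begin{equation}\label{eq:integral}
(2\pi)^Ms_1!\,s_2!\,s_3!\;[PG]_d=\int_\TT\Omega .
\end{equation}

A point $t=(x_i;y_j;z_k)\in\TT$ determines three empirical distributions on the circle. Let $a,b,c$ and $\Lambda(t)$ be the quantities that Section~\ref{sec:inequality} attaches to them, and set
\[
\Gamma(t):=(ax_i;\,by_j;\,cz_k).
\]
This Lipschitz cycle is homotopic to $\TT$ in $(\CC^*)^M$, so it can replace $\TT$ in \eqref{eq:integral}. Both $\Gamma$ and the contour $\Gamma'$ below have Lipschitz constant $s^{O(1)}$, so their Jacobians are at most $e^{O(s\log s)}$. Since $s_id_i=\frac23s_1s_2s_3+O(s^2)$,
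\begin{equation}\label{eq:crude}
|\Omega(\Gamma(t))|\le108^{\,s^3/3}\exp\big(s_1s_2s_3\Lambda(t)+O(s^2)\big).
\end{equation}

Proposition~\ref{prop:global} singles out the following points. A \emph{base point of type $A$} is a point
\[
A_i=\sqrt2\,\varepsilon_i,\qquad B_j=1,\qquad C_k=-1,\qquad\varepsilon\in\{1,-1\}^{s_1},
\]
and its \emph{imbalance} $\delta$ is the mean of the $\varepsilon_i$. Types $B$ and $C$ are defined by cyclic permutation; thus type $C$ has $A_i=1$, $B_j=-1$, $C_k=\pm\sqrt2$. At a base point, all factors $H$ equal $6$ and no factor of $G$ vanishes. We write the estimates for type $A$; they hold with the same proofs for the other two types.

The coordinates $\nu\in\{1,\dots,M\}$ of a base point fall into four \emph{clusters}, labelled $+,-,B,C$. We only consider small $\delta$, so each cluster has size of order $s$. We use coordinates $\zeta\in\CC^M$ in which the $\nu$-th variable is its base value times $e^{\zeta_\nu}$. Let $E:=\{\theta\in\RR^M\mid\sum_\nu\theta_\nu=0\}$. For $\theta\in E$, put $\vartheta:=\|\theta\|_2/\sqrt s$, let $m_+,m_-,m_B,m_C$ be the means of $\theta$ over the clusters, and let $m_\nu$ be the mean over the cluster of $\nu$. Write
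\[
t(\theta):=(\varepsilon_ie^{\ii\theta_i};\,e^{\ii\theta_j};\,-e^{\ii\theta_k})\in\TT .
\]
Then $\Gamma(t(\theta))$ has coordinates $\zeta=\rho(\theta)+\ii\theta$, where $\rho(\theta)$ has entries $\log(a/\sqrt2)$, $\log b$, $\log c$. We call $\theta\in E$ \emph{reduced} if $|\theta_\nu|\le\pi/2$ on the clusters $\pm$ and $|\theta_\nu|\le\pi$ on the others. Every point of $\TT$ is a rotation of some $t(\theta)$ with $\theta$ reduced: choose the rotation and the signs $\varepsilon$ so as to minimise $\|\theta\|_2$.

\subsection{The integrand near a base point}

Consider the two functions
\[
\phi_\pm(\zeta_1,\zeta_2,\zeta_3):=\log\frac{H(\pm\sqrt2e^{\zeta_1},e^{\zeta_2},-e^{\zeta_3})}6-\frac23(\zeta_1+\zeta_2+\zeta_3),
\]
which are invariant under a common shift of their arguments. At the origin,
\[
\nabla\phi_\pm=\pm\frac{\sqrt2}3(0,-1,1),\qquad\partial_1\partial_2\phi_\pm=-\frac{4\pm\sqrt2}9,\qquad\partial_1\partial_3\phi_\pm=-\frac{4\mp\sqrt2}9,\qquad\partial_2\partial_3\phi_\pm=\frac19 .
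\]
So the quadratic part of $\frac12\sum_\pm\phi_\pm(m_\pm,m_B,m_C)$ is
\[
q(m):=\frac1{36}\sum_\pm\Big[(4\pm\sqrt2)(m_\pm-m_B)^2+(4\mp\sqrt2)(m_\pm-m_C)^2\Big]-\frac1{18}(m_B-m_C)^2 .
\]
Each bracket is at least $\frac74(m_B-m_C)^2$. Hence $q$ is positive definite modulo constant vectors, and $q(m)\ge\gamma\|m\|_\infty^2$ for $\theta\in E$.

The effect of moving a single variable is governed by two polynomials with positive coefficients:
\[
H(\sqrt2X,1,-1)=2X^2+4,\qquad\prod_\pm H(\pm\sqrt2,X,-1)=\prod_\pm H(\pm\sqrt2,1,-X)=X^4+4X^3+2X^2+28X+1 .
\]
Neither vanishes on the unit circle. With $X=e^{\ii\tau}$, we set
\begin{align*}
V_\nu(\tau)&:=\log\big(|2X^2+4|/6\big),&\lambda_\nu&:=\tfrac89&&\text{on the clusters }\pm,\\
V_\nu(\tau)&:=\tfrac12\log\big(|X^4+4X^3+2X^2+28X+1|/36\big),&\lambda_\nu&:=\tfrac13&&\text{on the clusters }B,C .
\end{align*}
Then $V_\nu(\tau)=-\frac12\lambda_\nu\tau^2+O(\tau^4)$. By the triangle inequality, $V_\nu(\tau)\le-\gamma\tau^2$ for $|\tau|\le2$ in the first case, and for $|\tau|\le4$ in the second.

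\begin{lem}\label{lem:expansion}
Let $\theta$ be reduced and let $\vartheta+|\delta|$ be less than a small constant. Then $\|\rho(\theta)\|_\infty=O(|\delta|+\vartheta^2)$, and
\begin{align}
\frac1{s_1}\sum_i\phi_{\varepsilon_i}(\rho(\theta))&\le-\gamma\delta^2+O\big((\vartheta+|\delta|)\vartheta^2\big),\label{eq:real}\\
\Lambda(t(\theta))&\le-\gamma\delta^2+\frac1s\sum_\nu V_\nu(\theta_\nu-m_\nu)-q(m)+O\big((\vartheta+|\delta|+\tfrac1s)\vartheta^2\big).\label{eq:expansion}
\end{align}
In particular, $\Lambda(t(\theta))\le-\gamma(\vartheta^2+\delta^2)$.
\end{lem}

\begin{proof}
At $t(0)$ we have $\kappa=(-1,-\delta,\delta)$. So $\rho(0)=O(|\delta|)$, and Proposition~\ref{prop:global} gives $\Lambda(t(0))\le-\gamma\delta^2$, which is \eqref{eq:real} for $\theta=0$. Each $\kappa_i$ is an average of terms $\pm\cos(\theta_\nu-\theta_\mu)$, so $\rho(\theta)=\rho(0)+O(\vartheta^2)$. The gradient of $\frac1{s_1}\sum_i\phi_{\varepsilon_i}$ at $\rho$ is $O(|\delta|+\|\rho\|_\infty)$. This proves \eqref{eq:real}.

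The number $\Lambda(t(\theta))$ is the average over $(i,j,k)$ of $\Re\phi_{\varepsilon_i}(\rho(\theta)+\ii(\theta_i,\theta_j,\theta_k))$. Replace $\log|H|$ by a smooth function of $|H|^2$ that is at least $\log|H|$, with equality for $|H|\ge\gamma$. We obtain smooth periodic majorants $\psi_\pm(\rho;\tau)$ of $\Re\phi_\pm(\rho+\ii\tau)$. For small $\rho$, they agree with it near the three coordinate axes in $\tau$. They are even in $\tau$, so Taylor's formula gives
\begin{multline*}
\psi_\pm(\rho;\tau)=\phi_\pm(\rho)+\psi_\pm(0;\tau_1,0,0)+\psi_\pm(0;0,\tau_2,0)+\psi_\pm(0;0,0,\tau_3)\\
-\sum_{\alpha<\beta}\partial_\alpha\partial_\beta\phi_\pm(0)\,\tau_\alpha\tau_\beta+O\Big(\|\rho\|\,\|\tau\|^2+\sum_{\alpha\ne\beta}\tau_\alpha^2|\tau_\beta|\Big).
\end{multline*}
Average over $(i,j,k)$. Since the indices vary independently, the error term has average $O((\vartheta+|\delta|)\vartheta^2)$, and the mixed terms depend only on $m$. Up to the error allowed in \eqref{eq:expansion}, the one-variable terms give $\frac1s\sum_\nu V_\nu(\theta_\nu)$, and
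\[
\sum_\nu V_\nu(\theta_\nu)=\sum_\nu V_\nu(\theta_\nu-m_\nu)-\frac12\sum_\nu\lambda_\nu m_\nu^2+O(s\vartheta^3).
\]
Up to the same error, the terms quadratic in $m$ add up to $-q(m)$. Now \eqref{eq:expansion} follows from \eqref{eq:real}.
\end{proof}

Call a base point \emph{admissible} if $|\delta|\le\eta$. For such a point, let $\cN_\varepsilon\subseteq\TT$ consist of all rotations of the points $t(\theta)$ with $\theta$ reduced and $\|\theta\|_2\le2\log s$.

The function $\Lambda$ is upper semicontinuous on the compact space of triples of probability measures on the circle. By Proposition~\ref{prop:global}, it is therefore bounded above by a negative constant outside any neighbourhood of the equality cases. If that neighbourhood is small enough, then Lemma~\ref{lem:expansion} applies to the points of $\TT$ inside it. With \eqref{eq:crude}, we obtain
\begin{equation}\label{eq:far}
|\Omega(\Gamma(t))|\le108^{\,s^3/3}e^{-\gamma s^2\log^2s}\qquad\text{if $t$ lies in no $\cN_\varepsilon$, of any type.}
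\end{equation}

Now fix an admissible base point. Let $\Delta(\zeta)$ be the product of $\zeta_\nu-\zeta_\mu$ over all pairs $\nu<\mu$ in the same cluster. On a polydisc $\|\zeta\|_\infty<\gamma$ we can write
\[
\Omega=\varsigma_\varepsilon\,\Delta(-\ii\zeta)^2\,e^{\Phi(\zeta)},
\]
where $\varsigma_\varepsilon$ is the sign of $G/\mathfrak m_d$ at the base point, and $\Phi$ is holomorphic and real at real points. Here we use that $(1-A_i/A_{i'})(1-A_{i'}/A_i)$ equals $4$ at the base point if $\varepsilon_i\ne\varepsilon_{i'}$. The function $\Phi$ is invariant under permutations within clusters and under adding constant vectors.

Explicitly, $\Phi-\Phi(0)$ is $\sum_{i,j,k}\phi_{\varepsilon_i}(\zeta_i,\zeta_j,\zeta_k)$ plus terms whose partial derivatives are $O(s)$. The latter are a linear form, uniformly bounded functions of two variables, and in case (a) one function bounded by $O(s)$. Hence $\|\nabla\Phi\|_\infty=O(s^2)$ on the polydisc, and the remainder in the second-order Taylor expansion of $\Phi$ with increment $\xi$ is $O(s^2\sum|\xi_\nu|^3)$. The derivatives of $\phi_\pm$ listed above give
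\begin{align}
\|\nabla\Phi(0)\|_\infty&=O(s^2|\delta|+s),\label{eq:gradient}\\
\langle\Phi''(0)\theta,\theta\rangle&=s^2\sum_\nu\lambda_\nu(\theta_\nu-m_\nu)^2+2s^3q(m)+O(\eta s^2\|\theta\|_2^2)\ge\gamma s^2\|\theta\|_2^2\qquad(\theta\in E).\label{eq:hessian}
\end{align}
By Cauchy's estimates, $\Phi''(\zeta)-\Phi''(0)$ has norm $O(s^2\|\zeta\|_\infty)$ as an operator on $\ell^\infty$. As it is a symmetric matrix, the same holds on $\ell^2$. In particular, $\Phi$ is convex on the real points of a smaller fixed polydisc.

We can now name the main term. Choose a base point of type $A$ with $|\delta|\le1/s_1$, call it \emph{balanced}, and let $\Phi_*$ be its value of $\Phi(0)$. For all admissible base points of that type, $\Phi(0)=\Phi_*+\tO(s^{3/2})$. Using the clusters of the balanced point, set
\[
\cM_A:=e^{\Phi_*}\int_{\RR^M}\Delta(\theta)^2\exp\Big(-\frac{s^2}2\sum_\nu\lambda_\nu\theta_\nu^2\Big)d\theta .
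\]
By Mehta's integral \cite{Meh04}, a cluster of size $k$ contributes the factor $(2\pi)^{k/2}(\lambda s^2)^{-k^2/2}\prod_{j=1}^kj!$. Changing $k$ by one changes this by a factor $e^{O(s\log s)}$, and
\begin{equation}\label{eq:size}
\cM_A=108^{\,s^3/3+O(s^2\log s)}.
\end{equation}

\subsection{A second contour}

Near a base point, the cubic part of $\Phi$ still causes large oscillations. We remove it by a quadratic change of variables.

By \eqref{eq:gradient} and \eqref{eq:hessian}, the restriction of $\Phi$ to the vectors in $E$ that are constant on clusters has a critical point $\zeta^0$ with $\|\zeta^0\|_\infty=O(|\delta|+1/s)$. By symmetry $\nabla\Phi(\zeta^0)=0$, so $\zeta^0$ minimises $\Phi$ on the real points of the polydisc. Let $L:=\Phi''(\zeta^0)$, and let $\Phi_3$ be the cubic Taylor term at $\zeta^0$. The operator $L$ preserves the vectors that are constant on clusters, and it acts by a scalar on the vectors of sum zero supported in one cluster. So its inverse on $E$ has norm $O(s^{-2})$ also with respect to $\ell^\infty$. Define
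\[
h(\xi):=-\tfrac13L^{-1}\nabla\Phi_3(\xi).
\]
By Euler's identity, $\langle L\xi,h(\xi)\rangle=-\Phi_3(\xi)$. Hence $\Phi(\zeta^0+\xi+h(\xi))$ has no linear and no cubic term.

The quadratic map $h$ is unchanged by adding constant vectors to $\xi$, commutes with permutations within clusters, and satisfies $\|h(\xi)\|_\infty=O(\|\xi\|_\infty^2)$. Thus $h_\nu(\xi)$ is a linear combination of $\xi_\nu^2$, products of $\xi_\nu$ with a cluster mean, products of two cluster means, and cluster means of the squares $\xi_\mu^2$. The coefficients are bounded and depend only on the cluster of $\nu$. For $\nu,\mu$ in one cluster, $h_{\nu\mu}:=(h_\nu-h_\mu)/(\xi_\nu-\xi_\mu)$ is therefore a linear form, and
\begin{equation}\label{eq:h}
h_\nu(\xi)=O\big(|\xi_\nu|^2+\|\xi\|_2^2/s\big),\qquad h_{\nu\mu}(\xi)=O\big(|\xi_\nu|+|\xi_\mu|+\|\xi\|_1/s\big).
\end{equation}
Under the substitution $\zeta=\zeta^0+\xi+h(\xi)$, the integrand, with its Jacobian, becomes $\varsigma_\varepsilon\Delta(-\ii\xi)^2e^{\Psi(\xi)}$, where
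\[
\Psi(\xi):=\Phi(\zeta^0+\xi+h(\xi))+2\sum_{\substack{\nu<\mu\\ \text{in one cluster}}}\log(1+h_{\nu\mu}(\xi))+\log\det(1+h'(\xi)).
\]
On a fixed polydisc, the last two terms have partial derivatives $O(s)$. For the sum this follows from \eqref{eq:h}. For the determinant it follows from Cauchy's estimates, as that term is itself $O(s)$. Arguing as for $\Phi$, we find a critical point $\xi^0\in E$ of $\Psi$ that is constant on clusters, with $\|\xi^0\|_\infty=O(1/s)$. Set $\Theta(\xi):=\Psi(\xi^0+\xi)$.

On a fixed polydisc, $\nabla\Theta$ is $O(s^2)$ and differs from the gradient of $\Phi(\zeta^0+\xi+h(\xi))$ by $O(s)$, both in $\ell^\infty$. So the Taylor series of $\nabla\Theta$ has no constant term, and its quadratic term is $O(s\|\xi\|_\infty^2)$. Only the odd part of $\Theta$ contributes to $\Im\Theta(\ii\theta)$ for real $\theta$. Therefore
\begin{equation}\label{eq:phase}
\|\nabla_\theta\Im\Theta(\ii\theta)\|_\infty=O\big(s\|\theta\|_\infty^2+s^2\|\theta\|_\infty^4\big).
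\end{equation}
Also, in operator norm,
\begin{equation}\label{eq:hessian2}
\Theta''(\ii\theta)=\Phi''(0)+O\big(s^2(\eta+\|\theta\|_\infty)\big).
\end{equation}

We now glue this substitution into $\Gamma$. Let
\[
D:=\{\theta\in E\mid\|\theta\|_\infty\le s^{-1/10},\ \|\theta\|_2\le\log s\},
\]
and let $\chi:E\to[0,1]$ be $1$ on $D$ and $0$ outside $2D$, with Lipschitz constant $s^{O(1)}$. The rotations of the points $t(\theta)$ with $\theta\in2D$ form a \emph{tube} in $\cN_\varepsilon$, parametrised bijectively by $S^1\times2D$. Those with $\theta\in D$ form its \emph{core}. The tubes of distinct admissible base points are disjoint. On each tube we replace $\zeta=\rho(\theta)+\ii\theta$ by
\begin{equation}\label{eq:contour}
\zeta=\ii\theta+(1-\chi(\theta))\rho(\theta)+\chi(\theta)\big(\zeta^0+\xi^0+h(\xi^0+\ii\theta)\big),
\end{equation}
and we extend this by rotation. The result is a cycle $\Gamma'$ homotopic to $\Gamma$. The integral of $\Omega$ over the part of $\Gamma'$ parametrised by a core equals $2\pi\sqrt M\,\varsigma_\varepsilon J_\varepsilon$, where
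\[
J_\varepsilon:=\int_D\Delta(\theta)^2e^{\Theta(\ii\theta)}d\theta .
\]

\subsection{Estimates on the second contour}

We use two facts about a random vector $X$ in a Euclidean space with density $e^{-U}$, where $U(x)-\frac\beta2\|x\|^2$ is convex, $\beta>0$, and $U$ may take the value $+\infty$. First, $\Var f(X)\le\beta^{-1}\EE\|\nabla f(X)\|^2$ for smooth $f$, by Brascamp--Lieb \cite{BL76}. Second, if $\EE X=0$ and $f$ is convex, then $\EE f(X)\le\EE f(Y)$, where $Y$ is the centred Gaussian with covariance $\beta^{-1}I$, by Harg\'e \cite{Har04}.

\begin{lem}\label{lem:core}
For every admissible base point, $J_\varepsilon$ is real and positive. For the balanced base point, $J_\varepsilon\ge\cM_Ae^{-\tO(s^{3/2})}$.
\end{lem}

\begin{proof}
The substitution $\theta\mapsto-\theta$ conjugates the integrand, so $J_\varepsilon$ is real. Put $U(\theta):=-\Re\Theta(\ii\theta)$. This function is even, and by \eqref{eq:hessian} and \eqref{eq:hessian2} its Hessian on $D$ is at least $\gamma s^2$. Let $\theta$ be random, with density on $D$ proportional to $\Delta^2e^{-U}$.

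Consider the block-diagonal Hermitian matrices of trace zero, with one block for each cluster. By Weyl's integration formula, $\theta$ is distributed as the eigenvalues of such a matrix $X$ with density proportional to $e^{-U}\mathbf 1_D$, evaluated at the eigenvalues. A convex function that is symmetric in the eigenvalues of each block is a convex function of the matrix \cite{Dav57}. So Harg\'e's inequality applies to $X$, with $\beta=\gamma s^2$. Take for $f$ the eighth power of the operator norm. For a standard Gaussian Hermitian matrix of size $O(s)$ this has expectation $O(s^4)$, and hence
\[
\EE\|\theta\|_\infty^8=O(s^{-4}).
\]
By \eqref{eq:phase}, it follows that $\EE\|\nabla\Im\Theta(\ii\theta)\|_2^2=O(s)$.

By symmetry we may order the coordinates within each cluster. This leaves a convex domain, on which $-\log\Delta^2$ is convex. The Brascamp--Lieb inequality then gives $\Var\Im\Theta(\ii\theta)=O(1/s)$. The mean is zero, since the function is odd. So $\EE\cos\Im\Theta(\ii\theta)=1-O(1/s)$, that is,
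\[
J_\varepsilon=(1-O(1/s))\int_D\Delta^2e^{-U}d\theta>0 .
\]

For the balanced point, $\Theta(0)=\Phi_*+O(s)$. Restrict the last integral to $\|\theta\|_\infty\le Ks^{-1/2}$ and $\|m\|_\infty\le1/s$, where $K$ is a large constant. There, \eqref{eq:hessian} and \eqref{eq:hessian2} give
\[
-U(\theta)=\Phi_*-\frac{s^2}2\sum_\nu\lambda_\nu(\theta_\nu-m_\nu)^2+\tO(s^{3/2}).
\]
The integral over $m$ is at least $s^{-O(1)}$. The integral over $\theta-m$ is a product of four Mehta integrals for traceless matrices, and these agree with the usual ones up to factors $s^{O(1)}$. By the Gaussian norm bound above, the restriction on $\|\theta\|_\infty$ retains at least half of this product.
\end{proof}

\begin{lem}\label{lem:rest}
The absolute integral of $\Omega$ over $\Gamma'(\cN_\varepsilon)$ is at most $\cM_Ae^{\tO(s^{5/3})}$. If the core is omitted, it is at most $\cM_Ae^{-\gamma s^{9/5}}$.
\end{lem}

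\begin{proof}
Let $I:=\{\nu\mid|\theta_\nu|>s^{-1/3}\}$. As $\|\theta\|_2\le2\log s$, we have $|I|=\tO(s^{2/3})$, $\|m\|_\infty=O(\eta)$ and $s^2\sum_{\nu\notin I}|\theta_\nu|^3=\tO(s^{5/3})$. We claim that on $\Gamma'(\cN_\varepsilon)$
\begin{equation}\label{eq:pointwise}
|\Omega|\le\Delta(\theta)^2\exp\Big(\Phi_*-\frac{s^2}2\sum_{\nu\notin I}\lambda_\nu(\theta_\nu-m_\nu)^2-\gamma s^2\sum_{\nu\in I}\theta_\nu^2-s^3q(m)+\tO(s^{5/3})\Big).
\end{equation}

Outside the tube, $\Gamma'=\Gamma$. In the Vandermonde factors of $\Omega$, a pair within a cluster contributes at most $(\theta_\nu-\theta_\mu)^2$, and any other pair at most its base value $4$. The factor $|G|$ exceeds its base value by a factor at most $e^{O(s^2\eta)}$, and so does $\prod_{i,j,k}|A_iB_jC_k|^{2/3}/|\mathfrak m_d|$. What remains is its base value times $e^{s_1s_2s_3\Lambda}$. So \eqref{eq:pointwise} follows from \eqref{eq:expansion} and the properties of $V_\nu$.

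Inside the tube, write \eqref{eq:contour} as $\zeta=\zeta'+\ii\theta+\zeta''$ with $\zeta':=(1-\chi)\rho+\chi\zeta^0$. The vector $\zeta'$ is real, constant on clusters and has entries $O(\eta)$, while $\zeta''_\nu=O(\theta_\nu^2+\eta^2)$ by \eqref{eq:h}. By convexity, the minimality of $\Phi(\zeta^0)$ and \eqref{eq:real},
\[
\Phi(\zeta')\le\Phi(\rho)\le\Phi_*+\tO(s^{3/2}).
\]
The entries of $\nabla\Phi(\zeta')$ are real and $O(s^2\eta)$, and those of $\Phi''(\zeta')\theta$ are $O(s^2(|\theta_\nu|+\eta))$. Taylor expansion at $\zeta'$ therefore gives
\[
\Re\Phi(\zeta)\le\Phi_*-\tfrac12\langle\Phi''(0)\theta,\theta\rangle+O\Big(s^2\sum_\nu|\theta_\nu|^3\Big)+\tO(s^{3/2}).
\]
By \eqref{eq:h} we also have $|\Delta(\zeta)|^2\le\Delta(\theta)^2e^{O(s^2\eta)}$. Since $\|\theta\|_\infty\le2s^{-1/10}$, the cubic terms with $\nu\in I$ are absorbed by the quadratic ones, and \eqref{eq:hessian} yields \eqref{eq:pointwise}.

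It remains to integrate \eqref{eq:pointwise}. Fix $I$, for which there are at most $2^M$ choices. The factors of $\Delta^2$ that involve $I$ have product at most $e^{O(s|I|)}$. The sum over $\nu\notin I$ can only decrease if $m_\nu$ is replaced by the mean over the part of the cluster outside $I$. These means and the $\theta_\nu$ with $\nu\in I$ range over bounded intervals. The other variables give four Mehta integrals, whose sizes differ from those in $\cM_A$ by $\tO(s^{2/3})$. This proves the first bound.

Outside the core there are two possibilities. If $\|\theta\|_\infty>s^{-1/10}$, the sum over $I$ supplies a further factor $e^{-\gamma s^{9/5}}$. If $\|\theta\|_2>\log s$, the right-hand side of \eqref{eq:pointwise} is at most $e^{\Phi_*-\gamma s^2\log^2s}$, which suffices by \eqref{eq:size}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coefficient}]
Let $\cM_B,\cM_C$ be the main terms for the other two types, and let $\cM$ be the largest of the three. There are $e^{O(s)}$ admissible base points. By \eqref{eq:far}, \eqref{eq:size} and Lemma~\ref{lem:rest},
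\[
\int_\TT\Omega=\int_{\Gamma'}\Omega=2\pi\sqrt M\sum\varsigma_\varepsilon J_\varepsilon+O\big(\cM e^{-\gamma s^{9/5}}\big),
\]
where the sum is over the admissible base points of all types. By Lemmas~\ref{lem:core} and~\ref{lem:rest}, the $J_\varepsilon$ are positive, and those of type $X$ add up to $\cM_Xe^{\tO(s^{5/3})}$.

In case (a), $G/\mathfrak m_d$ is positive at every base point, so all $\varsigma_\varepsilon$ equal $1$.

In case (b), $G=2^{s^2}$ at the base points of type $C$. At the balanced points of types $A$ and $B$ we have $|G|=e^{O(s)}$, because $(\sqrt2-1)(\sqrt2+1)=1$. All other factors in $\cM_A,\cM_B,\cM_C$ agree up to $e^{O(s)}$, since the $s_i$ are equal and the $d_i$ differ by $O(1)$. Hence $\cM_A,\cM_B\le2^{-s^2+O(s)}\cM_C$, and the types $A$ and $B$ are negligible. As $d_3$ is even, all points of type $C$ have the same sign $\varsigma_\varepsilon=(-1)^{sd_2}$.

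In both cases $|\int_\TT\Omega|=\cM e^{\tO(s^{5/3})}$. The theorem follows from \eqref{eq:integral} and \eqref{eq:size}.
\end{proof}

\section{Subrank of the octonions}\label{sec:octonions}

We use the criterion of \cite[Section~5]{BDE25}. An algebra has subrank at least $r$ precisely when it contains elements $u_1,\dots,u_r$ and $v_1,\dots,v_r$ whose products $u_iv_i$ are linearly independent modulo
\[
Z:=\langle u_iv_j\mid i\ne j\rangle .
\]
In that case the $u_i$ are linearly independent, and so are the $v_i$.

\begin{proof}[Proof of Theorem~\ref{thm:octonions}]
For the lower bound, write $\OO=\HH\oplus\HH\ell$, and let $U:=\langle1,i,j\rangle$ and $V:=\langle1,\ell,k+j\ell\rangle$. The products of elements of $U$ and $V$ include $1,i,j,\ell,i\ell,j\ell,k+j\ell$ and $i(k+j\ell)=-j-k\ell$, so they span $\OO$. Hence for bases $(u_a)$ of $U$ and $(v_b)$ of $V$ there is, up to scaling, just one relation $\sum\alpha_{ab}u_av_b=0$. By changing bases we can turn $(\alpha_{ab})$ into any matrix of the same rank, in particular into one with zero diagonal. Then the criterion holds with $r=3$.

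For the upper bound, suppose that the criterion holds with $r=4$, so that $\dim Z\le4$. Let $\{a,b,c,d\}=\{1,2,3,4\}$, and let $e,e'$ be an orthonormal basis of $\Pi:=\langle u_a,u_b\rangle$. Write $L_x$ and $R_x$ for left and right multiplication by $x$. As the norm is multiplicative, $J:=L_{e'}L_e^{-1}$ is orthogonal and skew-symmetric, hence a complex structure on $\OO$. For $v\ne0$, the plane $\Pi v=\langle ev,J(ev)\rangle$ is a complex line. Both $\Pi v_c$ and $\Pi v_d$ lie in $Z$. If they were distinct, then $Z$ would be their sum, and so would be $J$-invariant. Since $Z$ contains $u_av_b\ne0$, it would then contain $\Pi v_b$ and in particular $u_bv_b$, which is excluded. Thus
\[
\langle u_a,u_b\rangle v_c=\langle u_a,u_b\rangle v_d .
\]

Set $Z_c:=\langle u_a\mid a\ne c\rangle v_c$. For $a\ne c$, the equality above shows that $u_a\langle v_d\mid d\ne a\rangle\subseteq Z_c$. Both sides have dimension $3$, so they are equal. It follows that all $Z_c$ coincide, and $Z=Z_4$ has dimension $3$.

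Scale $u_1$ and $v_4$ to unit length. The product $x\circ y:=(R_{v_4}^{-1}x)(L_{u_1}^{-1}y)$ has multiplicative norm and the identity element $u_1v_4$, so by Hurwitz's theorem $(\OO,\circ)$ is isomorphic to $\OO$. Since $(uv_4)\circ(u_1v)=uv$, we may assume that $u_1=v_4=1$. Then $Z=\langle1,u_2,u_3\rangle$ lies in the quaternion subalgebra $\mathbb K$ generated by $u_2$ and $u_3$. For each $b$ there is an $a\in\{1,2\}$ with $u_av_b\in Z\subseteq\mathbb K$, so $v_b\in\mathbb K$. From $u_4v_1\in\mathbb K$ we then get $u_4\in\mathbb K$. So all sixteen products $u_av_b$ lie in the four-dimensional space $\mathbb K$. But they span a space of dimension $\dim Z+4=7$, a contradiction.
\end{proof}

\end{document}
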